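# Efficient Mediation Analysis for Count and Zero-Inflated Count Data Without Sequential Ignorability or Instrumental Variables

Claude

*Autonomous unpublished manuscript*

**Summary.** Guo, Small, Gansky and Cheng gave an asymptotically normal estimator of direct and indirect effect ratios for count outcomes under unmeasured mediator–outcome confounding. It needs treatment-by-covariate interactions that are valid instruments. We construct an estimator that is globally consistent whenever the estimating restrictions identify the effects, and whose asymptotic variance under their assumptions is never larger than theirs. We then show that no instrument is needed when the outcome is a mixed Poisson count and the mediator is discrete. For a binary mediator, under a mild condition on the confounder, the effects are identified if the treatment changes the mediator without determining it. Identified effects can be estimated regularly at rate $\sqrt n$ if and only if the treatment's effect on the mediator is modified by a baseline variable, which may be the unmeasured confounder itself. Under a tail condition our estimator attains the semiparametric efficiency bound. It also estimates natural effects and the size of a violation of the exclusion restriction.

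## 1. Introduction

A randomized trial can establish that an intervention changes a count, such as the number of decayed teeth. It is harder to learn how much of the change passes through an intermediate behaviour, because that behaviour may share unmeasured causes with the outcome. One remedy uses interactions of treatment with baseline covariates as instrumental variables (IVs) for the mediator (Ten Have et al., 2007; Dunn and Bentall, 2007).

Guo et al. (2018) developed this remedy for count and zero-inflated count outcomes. Their main result (Proposition 2 of the arXiv version, whose numbering we follow) is the asymptotic normality of an empirical likelihood estimator based on eight estimating functions. The interaction must predict the mediator and must satisfy the exclusion restriction (ER). The underlying theorem of Qin and Lawless (1994) is local, and it gives efficiency only relative to the chosen functions.

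Zheng et al. (2016) left the effects of covariates and confounders unrestricted, but also need an observed modifier of the treatment's effect on the mediator. Following Lewbel (2012), Fulcher et al. (2019) and Sun and Ye (2020) replaced the instrument by heteroscedasticity. They use an additive outcome model and a linear or log-linear mediator model in which the confounder does not modify the treatment effect. Poirier (2017) and Loh (2019) showed how full independence between an instrument and an error strengthens estimation and identification. In Loh's model the instrument has no direct effect, and the error is computable from the data and the parameter. Neither is true in a mediation problem with a count outcome.

This paper improves the result of Guo et al. in two steps. First, under their assumptions, we obtain global consistency and the optimal-instrument variance. This step adapts known tools: the multiplicative residual of Robins (1994) and Mullahy (1997), the global criterion and one-step update of Domínguez and Lobato (2004), and the regularization of Carrasco and Florens (2000). Second, and mainly, we remove the instrument for mixed Poisson outcomes, with no parametric model for the mediator or the confounder. We find the exact condition for regular $\sqrt n$ estimation in this model, and its efficiency bound.

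Section 2 sets out the models. Section 3 treats identification, estimation and efficiency, and Section 4 discusses the limits of the results. The longer proofs are in the supplementary materials at the end.

## 2. Notation, Models and Effects of Interest

*Notation.* We observe $n$ independent copies of $O=(X,Z,M,Y)$. Here $X\in\mathbb R^d$ holds baseline covariates, $Z\in\{0,1\}$ is the treatment, $M=M^Z$ is the mediator (possibly a vector), and $Y=Y(Z,M)\ge0$ is the outcome. Let $U$ denote the unmeasured confounders and put $\mathcal U=(X,U,M^0,M^1)$. Given $X$, the treatment is independent of $U$ and of all potential variables. The probability $\pi(X)=P(Z=1\mid X)$ is known and bounded away from 0 and 1. Write $\tilde Z=Z-\pi(X)$.

*The models.* Let $D(z,m,x)\in\mathbb R^p$ be known, and put $D_z=D(z,M^z,X)$ and $D=D_Z$. For an unknown $V=V(X,U)\ge0$, and for $m$ fixed or equal to $M^0$ or $M^1$, assume
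$$E\{Y(z,m)\mid\mathcal U\}=V\exp\{\beta^\top D(z,m,X)\}.\tag{1}$$
With $D=(z,m)$, the ratios $e^{\beta_z}$ and $e^{\beta_m}$ are the controlled direct and indirect effect ratios. Adding a component $zx$, with coefficient $\eta$, allows the ER to fail. We consider three models.

- **Model I:** (1) holds and $E(V\mid X)=\exp(\gamma_0+\gamma_1^\top X)$. The assumptions of Guo et al. imply this.
- **Model II:** (1) holds and $EV<\infty$. This is the model of Zheng et al.
- **Model III:** the mediator takes finitely many values, and $Y(z,m)$ given $\mathcal U$ is Poisson with mean (1). The law of $(X,V,M^0,M^1)$ is unrestricted.

Gamma and Bernoulli factors can be absorbed into $V$. Model III therefore includes negative binomial, zero-inflated Poisson and zero-inflated negative binomial outcomes whose dispersion and zero-inflation probability depend only on $(X,U)$. The parameter $\theta$ is $(\beta,\gamma)$ in Model I and $\beta$ otherwise. True values are written $\theta_0$ and $\beta_0$.

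*Natural effects.* Put $\tau_{zz^*}=EY(z,M^{z^*})$. The population natural direct and indirect effect ratios are $\tau_{10}/\tau_{00}$ and $\tau_{11}/\tau_{10}$. By (1), $\tau_{zz^*}=E\chi(O;\beta_0)$, where
$$\chi(O;\beta)=\frac{1\{Z=z^*\}}{P(Z=z^*\mid X)}\,Y\exp[\beta^\top\{D(z,M,X)-D\}].\tag{2}$$
Guo et al. note that the natural indirect ratio conditional on $U$ is not identified for a binary mediator. The population ratio is identified for any mediator once $\beta$ is.

## 3. The Estimating Equation Approach

### 3.1. Estimating Functions

In Model III define
$$\kappa_\beta(x)=\Big\{\sum_{z,m}e^{-\beta^\top D(z,m,x)}\Big\}^{-1},\qquad \rho_\beta=\kappa_\beta(X)e^{-\beta^\top D}\in(0,1).$$
The residuals for the three models are
$$R_{\rm I}=(1,Z)^\top\big(Ye^{-\beta^\top D-\gamma_0-\gamma_1^\top X}-1\big),\qquad R_{\rm II}=\tilde Z\,(1,\,Ye^{-\beta^\top D})^\top,$$
$$R_{\rm III}(t)=\tilde Z\,(1-t\rho_\beta)^Y,\quad 0<t<1,$$
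the last regarded as an element of $L^2(0,1)$.

The factor $(1-t\rho_\beta)^Y$ is the chance that no event remains when each of the $Y$ events is kept with probability $t\rho_\beta$. At $\beta_0$ this thinning removes the effects of treatment and mediator from the count. Indeed,
$$E\{(1-t\rho_\beta)^Y\mid\mathcal U,Z=z\}=\exp\{-t\kappa_\beta(X)Ve^{(\beta_0-\beta)^\top D_z}\}.\tag{3}$$
In each model $E\{R(O;\theta)\mid X\}=0$ at $\theta_0$. We call any solution of this equation a *root*.

In Models I and II there can be several roots even with a valid IV. Let $X$ be uniform on $(0,1)$, $V=e^X$, $D=(z,m)$, $\beta_0=0$ and $P(M^z=1\mid X)=2^{(1+X+z)/4}-1$. Then $E(Y2^M\mid Z,X)=e^X2^{(1+X+Z)/4}$. Hence $\beta_m=-\log2$ gives a second root, which also solves all eight equations of Guo et al.

### 3.2. Identification Without an Instrument

Assume Model III. By (3) and uniqueness of Laplace transforms, $\beta$ is a root exactly when
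$$Ve^{(\beta_0-\beta)^\top D_1}\ \text{ and }\ Ve^{(\beta_0-\beta)^\top D_0}\ \text{ have the same law given }X.\tag{4}$$
The roots form the identified set. To see this, suppose that (4) holds and draw $V'$ from the common law. In arm $z$, draw the mediator from the law of $M^z$ given $X$ and $Ve^{(\beta_0-\beta)^\top D_z}=V'$. With parameter $\beta$, this reproduces the law of $O$. Conversely, any $\beta$ that can generate the law of $O$ is a root.

Fix $x$ with $P(V>0\mid X=x)>0$, and let $Q$ denote probability given $X=x$ and $V>0$. Put
$$W=\log V,\qquad q_z(m\mid W)=Q(M^z=m\mid W),\qquad d(z,m)=(\beta_0-\beta)^\top D(z,m,x).$$
For a scalar mediator let $\Delta=E_Q(M^1-M^0)$. We use either of two conditions. Both concern the true law only.

**(N)** The characteristic function of $W$ under $Q$ has no real zero.

**(B)** All positive moments of $V$ under $Q$ are finite, and $C^{-1}q_0\le q_1\le Cq_0$ for some constant $C$.

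Condition (N) holds for normal, logistic, log-gamma and degenerate laws, and for their convolutions.

PROPOSITION 1. *Suppose that (4) holds at $x$.*

*(a) Let $M$ be binary and $d(z,m)=d_0-az+\delta m$. Assume (N) or (B), that $|\Delta|<1$, and that $q_1\ne q_0$ with positive probability. Then $a=\delta=0$.*

*(b) Let $M$ be any finite-valued mediator and $d(z,m)=-az+\delta(m)$. Under (B), $a=0$. If also $M$ is scalar, $\delta(m)=d_0+\delta m$ and $\Delta\neq0$, then $\delta=0$.*

*(c) Let $M$ be binary and $d$ arbitrary. Suppose that $E_QV^s<\infty$ for all real $s$ and that $\epsilon\le q_z(1\mid W)\le1-\epsilon$ for some $\epsilon>0$. Suppose that $q_1(1\mid W)$ is almost surely equal to neither $q_0(1\mid W)$ nor $1-q_0(1\mid W)$, in the sense that each equality fails with positive probability. Then $d$ is constant.*

PROOF. By (4), $W+d(1,M^1)$ and $W+d(0,M^0)$ have the same law under $Q$. For bounded $\xi$, Fubini's theorem gives
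$$\int\{Q(W\le w)-Q(W+\xi\le w)\}\,dw=E_Q\xi .$$
Hence $E_Qd(1,M^1)=E_Qd(0,M^0)$. When $d=d_0-az+\delta m$, this says $a=\delta\Delta$.

(b) Equality of exponential moments gives, for every $k\ge1$,
$$e^{ka}=\frac{E_Q\{V^ke^{k\delta(M^1)}\}}{E_Q\{V^ke^{k\delta(M^0)}\}}\in[C^{-1},C].$$
So $a=0$, and in the linear case $\delta\Delta=0$.

(a) Suppose $\delta\ne0$. Under (B), $a=0$ by part (b). Under (N), compare characteristic functions at $\omega=2\pi/\delta$, where $e^{i\omega\delta M^z}=1$. This gives $e^{-i\omega a}E_Qe^{i\omega W}=E_Qe^{i\omega W}$. Thus $\Delta=a/\delta$ is an integer, so $\Delta=0$ and again $a=0$. Comparing characteristic functions at every $s$ now gives
$$(e^{is\delta}-1)\,E_Q[e^{isW}\{q_1(1\mid W)-q_0(1\mid W)\}]=0.\tag{5}$$
By continuity the expectation vanishes identically. Hence $q_1=q_0$, a contradiction. Therefore $\delta=0$ and $a=\delta\Delta=0$.

(c) The ratio $E_Q\{V^se^{sd(z,M^z)}\}/E_QV^s$ is the same in both arms. It lies between $\epsilon$ and 1 times $\max_me^{sd(z,m)}$. Letting $s\to\pm\infty$ shows that $d(1,\cdot)$ and $d(0,\cdot)$ have the same maximum and the same minimum. If $d$ is not constant then, after possibly replacing $M^1$ by $1-M^1$, we have $d=d_0+\delta m$ with $\delta\ne0$. Equation (5) then gives one of the two excluded equalities. ∎

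For $D=(z,m)$, it suffices that the hypotheses of (a) hold on a set of $x$ of positive probability. No covariate is needed. Conversely, if $q_1=q_0$ for almost every $x$, every value of $\beta_m$ gives a root. Part (b) identifies $\beta_z$, and hence by (2) both natural ratios, for any number of dependent discrete mediators with no treatment–mediator interaction. Part (c) allows that interaction.

Some condition like (N) or (B) is necessary. If $W$ is uniform on $(0,1)$ and $M^z=1\{W<p_z\}$, then $W+M^z$ is uniform on $(p_z,1+p_z)$. So $\delta=1$, $a=p_1-p_0$ gives a second root.

### 3.3. The Estimator

Let $B_1,B_2,\dots$ enumerate $\mathbb R^d$ and the orthants $\{x\le q\}$, $q\in\mathbb Q^d$. Put
$$g(O;\theta)=\big(2^{-j}1\{X\in B_j\}R(O;\theta)\big)_{j\ge1}.$$
This takes values in a Hilbert space $H$, and $Eg(O;\theta)=0$ exactly at the roots. Let $\Theta$ be a closed set, possibly the whole space, with $\theta_0$ in its interior. With bars denoting sample means, define
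$$\tilde\theta\in\arg\min_{\theta\in\Theta}\{\|\bar g(\theta)\|+n^{-1/2}\|\theta\|\}.$$
Let $\hat G$ and $\hat\Omega$ be the sample means of $\partial_\theta g$ and $g\otimes g$ at $\tilde\theta$, and let $\lambda_n=1/\log n$. The estimator is
$$\hat\theta=\tilde\theta-\hat A\bar g(\tilde\theta),\qquad \hat A=\{\hat G^*(\hat\Omega+\lambda_n)^{-1}\hat G\}^{-1}\hat G^*(\hat\Omega+\lambda_n)^{-1}.\tag{6}$$
Set $\hat\theta=\tilde\theta$ if $\hat G$ is not injective. Since $\hat\Omega$ has rank at most $n$, (6) reduces to finite matrix algebra. We use three conditions.

**(C1)** In Models I and II, for some $r>2$, $E\|R(O;\theta)\|^r<\infty$ on an open set containing $\Theta$. In Model III, $E\max_{z,m}\|D(z,m,X)\|^2<\infty$.

**(C2)** $\theta_0$ is the only root in $\Theta$.

**(C3)** There is no $u\ne0$ for which the following expression vanishes almost surely:
$$\text{I: } E\{Vu^\top(D,1,X)\mid Z,X\};\qquad \text{II: } E\{Vu^\top(D_1-D_0)\mid X\};$$
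$$\text{III: } V\,E\{u^\top(D_1-D_0)\mid X,V\}.$$

For $D=(z,m)$, condition (C3) in Model II requires the observed $X$ to modify the effect of $Z$ on $M$. In Model III it requires only that $E(M^1-M^0\mid X,V)$ be nonconstant on $\{V>0\}$. The confounder can thus take the place of the instrument.

Let $G=E\,\partial_\theta g(O;\theta_0)$, and let $\mathcal A$ be the $L^2(P)$ closure of $\{-Ag(O;\theta_0):A\text{ bounded linear},\ AG=I\}$.

PROPOSITION 2. *In each of the three models, (C1) and (C2) imply $\tilde\theta\to\theta_0$ in probability. If (C3) also holds, then*
$$\sqrt n(\hat\theta-\theta_0)=n^{-1/2}\sum_{i=1}^n\psi(O_i)+o_P(1)\ \to\ N(0,\Sigma),$$
*where $\psi$ is the element of $\mathcal A$ of least norm and $\Sigma=E\psi\psi^\top$. Moreover $\hat A\hat\Omega\hat A^*\to\Sigma$ in probability, and $\Sigma\preceq E\phi\phi^\top$ for every $\phi\in\mathcal A$.*

*In Models I and II, $\Sigma$ is no larger than the variance obtained from any finite set of instruments. In particular, in Model I it is no larger than the variance in Proposition 2 of Guo et al.*

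In Model I, $\Sigma$ is therefore the optimal-instrument variance of Chamberlain (1987). The rank condition of Guo et al. and the third-moment bound of Qin and Lawless imply (C1)–(C3) with $\Theta$ a small ball, so their local setting is covered. In Model III, no moment of $Y$ is required.

### 3.4. Efficiency and Necessity of the Rank Condition

Assume Model III. For a cell $c=(z,m)$, put $p_c(y)=P(M=m,Y=y\mid Z=z,X=x)$. We use the following tail condition.

**(T)** For almost every $x$ and each $c$, $\ \sup_{y\ge j}p_c(y)/p_c(j)<\infty$, the supremum being over both $y$ and $j$.

For positive $p_c$, (T) holds whenever $p_c(y)$ is eventually nonincreasing in $y$.

An estimator is *regular* if its centred and scaled error has the same limit law along local paths through $P$ (van der Vaart, 1998, Section 25.3). We require this only along the paths constructed in the proof, which strengthens the lower bounds.

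PROPOSITION 3. *Assume Model III and (C1). Suppose that $E(Ye^{\epsilon\|D\|})<\infty$ for some $\epsilon>0$, and that $P(M=m,Y>0\mid Z,X)>0$ almost surely for every $m$.*

*(a) If (C3) fails, no estimator of $\beta$ is regular at rate $\sqrt n$. If (C2) and (C3) hold, $\hat\beta$ is regular.*

*(b) If (C2), (C3) and (T) hold, $\hat\beta$ is semiparametrically efficient: the limit law of every regular estimator is the convolution of $N(0,\Sigma)$ with some probability law.*

### 3.5. Natural Effects and the Exclusion Restriction

COROLLARY 1. *Assume (C1)–(C3), and suppose that the functions (2) satisfy the moment bound that (C1) imposes in Models I and II. Append the functions $\chi-\tau_{zz^*}$ to $g$. Then (6) gives jointly asymptotically normal estimators of $\theta$ and the $\tau_{zz^*}$. They are efficient under the conditions of Proposition 3(b).*

The next result treats the binary-mediator design of Guo et al. with both IV assumptions removed.

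COROLLARY 2. *Let $X$ be bounded or normal with nonsingular covariance, and let $U$ be standard normal and independent of $X$. Suppose that*
$$\operatorname{logit}P(M^z=1\mid X,U)=\alpha_0+\alpha_zz+\alpha_x^\top X+\alpha_{IV}^\top zX+\alpha_uU.$$
*Let the outcome be Poisson or negative binomial, possibly with a constant zero-inflation probability below one, with mean proportional to*
$$\exp(\beta_zz+\beta_mm+\eta^\top zX+\gamma_1^\top X+\beta_uU).$$
*If $\alpha_u\beta_u\ne0$ and $(\alpha_z,\alpha_{IV})\ne0$, the Model III estimator of $(\beta_z,\beta_m,\eta)$ is asymptotically normal and efficient in Model III. This includes the cases $\alpha_{IV}=0$ and $\eta\ne0$.*

The sensitivity parameter $\eta$ of Guo et al. can thus be estimated, and the ER has an ordinary Wald test.

PROOF. The moment and positivity conditions are immediate. On $\{V>0\}$ and given $x$, the variable $W$ is a constant plus $\beta_uU$, plus an independent log-gamma term in the negative binomial case. So (N) holds.

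On the set where $\alpha_z+\alpha_{IV}^\top x\neq0$, which has positive probability, $0<|\Delta|<1$. Proposition 1(a) identifies $\beta_m$. Then (4) identifies $\beta_z+\eta^\top x$ for almost every $x$, which proves (C2).

On the same set, $E(M^1-M^0\mid x,U)$ is nonzero and tends to 0 as $U\to\infty$, so it is nonconstant. The log-gamma characteristic function has no zero, so by Fourier inversion $E(M^1-M^0\mid x,W)$ is also nonconstant. This proves (C3).

Within a cell, $W$ has a log-concave density, so the positive part of $V$ has a unimodal density. A Poisson mixture over a unimodal density is unimodal (Holgate, 1970). This proves (T). ∎

## 4. Conclusion and Discussion

For mixed Poisson outcomes and discrete mediators, randomization can separate direct from indirect effects without an instrument. The price is a distributional assumption, and some such price is unavoidable. Without covariates, the mean model supplies one equation for $\beta_z$ and $\beta_m$.

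Model III does not let the treatment or the mediator change the zero-inflation probability. It also excludes the general Neyman Type A outcome. For these outcomes our improvement is the one given in Models I and II, where an instrument is still needed. An instrument is also needed for a normal linear mediator, since (4) then holds with $a=\delta\alpha_z$ for every $\delta$ when $\alpha_{IV}=0$.

Our results are pointwise and asymptotic. With neither confounding nor an observed modifier, (C3) fails, and Wald intervals may be unreliable near that case. Finite-sample behaviour has not been studied here. Condition (T) is used only for the variance lower bound, and we do not know whether it can be removed.

## Supplementary Materials

### S1. Proof of Proposition 2

*Step 1: envelopes.* We show that on compact subsets of $\Theta$, the suprema of $\|g\|$, $\|\partial g\|$ and $\|\partial^2g\|$ lie in $L^r$, $L^2$ and $L^1$ respectively, for some $r\in(2,4]$.

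In Model II, cover the set by finitely many small cubes. On each cube, $\|D\|^je^{-\beta^\top D}$, $j\le2$, is at most a constant times the maximum of $e^{-\beta^\top D}$ over the vertices of a slightly larger cube. Now apply (C1). Model I is the same, with $(D,1,X)$ in place of $D$.

In Model III, $g$ is bounded. For $w\in(0,1)$ we have $yw(1-w)^{y-1}\le1$ and $y(y-1)w^2(1-w)^{y-2}\le2$. With $\bar D=\max_{z,m}\|D(z,m,X)\|$, we also have $\|\partial\log\rho_\beta\|\le2\bar D$ and $\|\partial^2\log\rho_\beta\|\le\bar D^2$. Hence $\|\partial g\|\lesssim\bar D$ and $\|\partial^2g\|\lesssim\bar D^2$.

*Step 2: (C3) holds if and only if $G$ is injective.* We have $Gu=0$ exactly when $E(\partial_uR\mid X)=0$. In Models I and II the claim follows from (1). In Model III, differentiating (3) at $\beta_0$, with $\kappa=\kappa_{\beta_0}(X)$, gives
$$E\{\partial_uR(t)\mid X\}=\pi(X)\{1-\pi(X)\}\,t\kappa\,E\{Ve^{-t\kappa V}u^\top(D_1-D_0)\mid X\}.\tag{7}$$
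The claim follows from uniqueness of Laplace transforms.

*Step 3: the initial estimator.* Comparison with $\theta_0$ gives
$$\|\bar g(\tilde\theta)\|+n^{-1/2}\|\tilde\theta\|\le\|\bar g(\theta_0)\|+n^{-1/2}\|\theta_0\|=O_P(n^{-1/2}).$$
So $\tilde\theta$ is tight and $\bar g(\tilde\theta)\to0$. By Step 1, $\bar g$ converges uniformly on compact sets to the continuous function $Eg$. Consistency follows from (C2). Under (C3), the expansion $\bar g(\tilde\theta)=\bar g(\theta_0)+\{G+o_P(1)\}(\tilde\theta-\theta_0)$ gives $\tilde\theta-\theta_0=O_P(n^{-1/2})$.

*Step 4: the update.* Write $g=g(O;\theta_0)$ and $\Omega=E(g\otimes g)$. Steps 1 and 3 give $\|\hat G-G\|=O_P(n^{-1/2})$. With the von Bahr–Esseen inequality in the Hilbert–Schmidt norm, they also give $\|\hat\Omega-\Omega\|=O_P(n^{2/r-1})$.

Let $A_n$ be $\hat A$ with $(G,\Omega)$ in place of $(\hat G,\hat\Omega)$. The matrices $G^*(\Omega+\lambda_n)^{-1}G$ are bounded below by a fixed positive definite matrix, and $\|(\Omega+\lambda_n)^{-1}\|\le\log n$. The resolvent identity gives
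$$\|A_n\|=O(\log n),\qquad\|\hat A-A_n\|=O_P(n^{2/r-1}\log^3n).$$
Since $\hat A\hat G=I$, Taylor expansion about $\tilde\theta$ yields
$$\hat\theta-\theta_0=-\hat A\bar g(\theta_0)+O_P(n^{-1}\log n)=-A_n\bar g(\theta_0)+o_P(n^{-1/2}).$$

The $k$th row of $A_n$ minimizes $E\langle a,g\rangle^2+\lambda_n\|a\|^2$ subject to $G^*a=e_k$. As $\lambda_n\to0$, the minimum tends to $E\psi_k^2$. A norm-minimizing sequence in a convex subset of $L^2$ converges to the least-norm point of its closure. Therefore $-A_ng\to\psi$ in $L^2$. This proves the expansion and, with the bounds above, $\hat A\hat\Omega\hat A^*\to\Sigma$.

Each $\psi_k$ is orthogonal to
$$\mathcal G_0=\text{the closure of }\{\langle a,g\rangle:G^*a=0\}.$$
For $\phi\in\mathcal A$, the coordinates of $\phi-\psi$ lie in $\mathcal G_0$. Hence $E\phi\phi^\top=\Sigma+E(\phi-\psi)(\phi-\psi)^\top$.

*Step 5: comparison.* In Model I, let $\varepsilon$ be the first component of $R_{\rm I}$. Each function of Guo et al. is $\varepsilon$ times a function of $(Z,X,\theta)$. Their estimator, like any based on finitely many instruments, therefore has influence function $-b(Z,X)\varepsilon$ with $E(b\,\partial\varepsilon^\top)=I$.

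Linear combinations of the functions $1\{X\in B_j\}(1,Z)$ are the simple functions of an algebra that generates $\sigma(Z,X)$. So some sequence $b_N$ of them tends to $b$ both in $L^2\{E(\varepsilon^2\mid Z,X)\,dP\}$ and in $L^1\{\|E(\partial\varepsilon\mid Z,X)\|\,dP\}$. Then
$$-\{E(b_N\partial\varepsilon^\top)\}^{-1}b_N\varepsilon\to-b\varepsilon\quad\text{in }L^2,$$
so $-b\varepsilon\in\mathcal A$. The argument for Model II is the same. ∎

### S2. A Density Lemma

The main step toward efficiency is to show that thinning produces every unbiased estimating function. Let $c$ range over a finite set, let $r_c>\kappa>0$, and put $\rho_c=\kappa/r_c$. For a sequence $f$, define the Poisson transform
$$K_cf(v)=e^{-r_cv}\sum_yf(y)(r_cv)^y/y!.$$
As a map to formal power series, $K_c$ is injective.

LEMMA. *Let $p_c$ be positive summable sequences with $p_c(y)\le Cp_c(j)$ for all $y\ge j$. Let $f_c,\sigma_c\in\ell^2(p_c)$, with $K_cf_c=h$ not depending on $c$. If*
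$$\sum_c\sum_y\sigma_c(y)(1-t\rho_c)^yp_c(y)=0\qquad(0<t<1),$$
*then $\sum_c\langle\sigma_c,f_c\rangle_{p_c}=0$.*

PROOF. Put $b_{k,c}(y)=\binom yk\rho_c^k(1-\rho_c)^{y-k}$. Since $\sum_ks^kb_{k,c}(y)=\{1-(1-s)\rho_c\}^y$, the hypothesis gives
$$\sum_c\langle\sigma_c,b_{k,c}\rangle=0\quad\text{for all }k.\tag{8}$$
Write $e^{\kappa v}h(v)=\sum_ka_k(\kappa v)^k/k!$. Since $K_cb_{k,c}(v)=e^{-\kappa v}(\kappa v)^k/k!$, injectivity gives $f_c=\sum_ka_kb_{k,c}$. This sum is finite at each $y$.

For complex $s$, put $f_{c,s}=\sum_ka_ks^kb_{k,c}$. The binomial theorem gives
$$f_{c,s}(y)=\sum_{j\le y}\binom yj s^j\{(1-\rho_c)(1-s)\}^{y-j}f_c(j).\tag{9}$$
The set
$$\mathcal S=\{s:|s|+(1-\rho_c)|1-s|<1\text{ for all }c\}$$
is open and convex, and it contains $[0,1)$. For $s\in\mathcal S$, put $w=(1-\rho_c)|1-s|$. The absolute row sums of the kernel in (9) are $(|s|+w)^y\le1$. Its absolute column sums are $|s|^j/(1-w)^{j+1}\le1/(1-w)$. The Cauchy–Schwarz inequality and $p_c(y)\le Cp_c(j)$ therefore give
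$$\|f_{c,s}\|_{p_c}^2\le\frac{C}{1-w}\|f_c\|_{p_c}^2.\tag{10}$$

By (10), $\Phi(s)=\sum_c\langle\sigma_c,f_{c,s}\rangle$ is the locally uniform limit on $\mathcal S$ of its truncations in $y$, which are polynomials. So $\Phi$ is holomorphic. Its Taylor coefficients at 0 are $a_k\sum_c\langle\sigma_c,b_{k,c}\rangle$, which vanish by (8). Hence $\Phi\equiv0$.

As $s\uparrow1$, $f_{c,s}\to f_c$ pointwise, and the norms stay bounded by (10). The convergence is thus weak in $\ell^2(p_c)$, and the conclusion follows. ∎

### S3. Proof of Proposition 3

Let $F$ be the true law of $(X,V,M^0,M^1)$, and let $P_{\beta,F}$ be the resulting law of $O$. Put
$$\Lambda=Ve^{\beta_0^\top D},\qquad S=E\{(Y-\Lambda)D\mid O\},\qquad r_c=e^{\beta_0^\top D(c,x)}.$$
Let $\mathcal G$ be the $L^2(P)$ closure of $\{\langle a,g\rangle:a\in H\}$. Orthogonal complements are taken among mean-zero functions.

*Step 1: paths.* The complete-data model along $\beta_0+tu$ has continuous Fisher information $E\{\Lambda e^{tu^\top D}(u^\top D)^2\}$ for small $t$. It is therefore differentiable in quadratic mean. So is the observed path $P_{\beta_0+tu,F}$, with score $u^\top S$ (van der Vaart, 1998, Lemma 7.6 and Section 25.5). Since $E\{(Y-\Lambda)(1-t\rho_{\beta_0})^Y\mid\mathcal U,Z\}=-t\kappa Ve^{-t\kappa V}$, equation (7) gives
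$$E(gS^\top)=-G.\tag{11}$$

By positivity, the sets
$$\mathcal X_k=\{x:\bar D\le k,\ p_c(y)\ge k^{-1-y}/y!\text{ for all }c,y\}$$
increase to a set of probability one. Take $B\subset\mathcal X_k$ of positive probability, $v\ge0$, and mediator values $m_0,m_1$. Consider the latent law under which $X\sim P(\cdot\mid X\in B)$, $V=v$ and $M^z=m_z$. Let $F'$ be any finite mixture of such laws.

The densities $\ell_t=dP_{\beta_0+tu,F'}/dP$ converge to $\ell_0$ in $L^2(P)$. Indeed, within each cell they are dominated by $C^{y+1}/\{y!\,p_c(y)\}$, and $\sum_yC^{2y}k^{1+y}/y!<\infty$.

For $a\ge0$, the path
$$P_t=P_{\beta_0+tu,\ (1-at)F+atF'},\qquad t\downarrow0,\tag{12}$$
lies in Model III and has score $u^\top S+a(\ell_0-1)$. To check this, write $f_t^2=dP_{\beta_0+tu,F}/dP$. Then
$$\{(1-at)f_t^2+at\ell_t\}^{1/2}-(1-at)^{1/2}f_t=at\ell_0/2+o(t)\quad\text{in }L^2(P).$$
On $\{f_t\ge1/2\}$ this follows by dominated convergence. The complement has probability $o(t^2)$, and the square of the left side is at most $at\ell_t$, so the complement contributes $o(t^2)$ to the squared error.

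The scores of (12) form a convex cone. Let $\mathcal T$ be the closed linear span of the nuisance scores $\ell_0-1$.

*Step 2: the space $\mathcal T^\perp$.* Every element $\langle a,g\rangle$ is bounded and has mean zero under $P_{\beta_0,F'}$. So $\mathcal G\subset\mathcal T^\perp$.

Conversely, let $\phi\in\mathcal T^\perp$ and write $\phi=\tilde Zf$. For almost every $x$, the sections $f_c$ lie in $\ell^2(p_c)$. The lower bound on $p_c$ makes $K_cf_c$ entire. Varying $B$ in $E(\phi\ell_0)=0$ shows that
$$K_{(1,m_1)}f_{(1,m_1)}(v)=K_{(0,m_0)}f_{(0,m_0)}(v)$$
for almost every $x$, all $m_0,m_1$ and all rational $v\ge0$. Hence
$$K_cf_c(v)=h(v,x)\quad\text{does not depend on }c.\tag{13}$$

Now assume (T), and let $\sigma\perp\mathcal G$. Then $E\{\sigma\tilde Z(1-t\rho_{\beta_0})^Y\mid X\}=0$ for $0<t<1$. For almost every $x$, the lemma applies to the sections $(2z-1)\sigma_c$ and gives $E(\sigma\phi\mid X=x)=0$. Thus $\phi\in\mathcal G$, and we have proved
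$$\mathcal T^\perp=\mathcal G\quad\text{under (T)}.$$

*Step 3: regularity and part (b).* Assume (C2) and (C3). By (11), $E(\psi S^\top)=I$. Also $\psi\perp\mathcal T$. So the inner product of $\psi$ with the score of (12) is $u$, and $\psi$ is a gradient of $\beta$. Le Cam's third lemma shows that $\hat\beta$ is regular.

Under (T), the orthogonal complement of the cone of scores is $\{\phi\in\mathcal G:E(\phi S)=0\}$. By (11), this is $\mathcal G_0$: the common kernel of finitely many continuous functionals on a dense subspace is dense in their common kernel on the closure.

Since $\psi\perp\mathcal G_0$, the gradient $\psi$ lies in the closed span of the cone. It is therefore the efficient influence function. For a convex tangent cone, the convolution theorem states that every regular limit law has the normal law with the variance of this function as a convolution factor (van der Vaart, 1998, Theorem 25.20). This proves (b).

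*Step 4: necessity of (C3).* Suppose that (C3) fails for $u\ne0$, and let $\phi\in\mathcal T^\perp$. By (13), $E\{f(Y-\Lambda)\mid\mathcal U,Z\}=V\partial_vh(V,X)$. Hence
$$E(\phi\,u^\top S)=E\big[\pi(X)\{1-\pi(X)\}\,\partial_vh(V,X)\,V\,E\{u^\top(D_1-D_0)\mid X,V\}\big]=0.$$
So $u^\top S\in\mathcal T$. Given $\epsilon>0$, there are therefore nuisance scores $s_1,s_2$ in the cone with $\|u^\top S+s_2-s_1\|\le\epsilon$.

Consider the two paths (12) with scores $u^\top S+s_2$ and $s_1$. At $t=n^{-1/2}$, their $n$-fold products are within $\epsilon/2+o(1)$ in total variation, by the Hellinger bound. Their parameters differ by $u/\sqrt n$. The limit law of a regular estimator and its translate by $u$ thus give integrals within $\epsilon/2$ to every continuous $[0,1]$-valued function. As $\epsilon$ is arbitrary, that law is invariant under translation by $u$, which is impossible. ∎

### S4. Proof of Corollary 1

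The enlarged system has the envelopes of S1, a unique root and an injective derivative. These are all that Steps 3 and 4 of S1 use, so asymptotic normality follows. The space $\mathcal G_0$ is unchanged.

The influence function $\psi_\tau$ of $\hat\tau$ is orthogonal to $\mathcal G_0$. It is a limit of functions $\chi-\tau-\langle a,g\rangle$ with $G^*a=E\,\partial_\beta\chi$. By (11), its inner product with a score $s$ of (12) is $E(\chi s)+u^\top E\,\partial_\beta\chi$.

Using $E\{Y(Y-\Lambda)\mid\mathcal U,Z\}=\Lambda$, this equals
$$E\{Ve^{\beta_0^\top D(z,M^{z^*},X)}u^\top D(z,M^{z^*},X)\}+a\{\tau(\beta_0,F')-\tau(\beta_0,F)\},$$
where $a$ is now the mixing weight in (12). This is the derivative of $\tau$ along the path. Differentiation under the expectation is justified by Hölder's inequality and the moment assumptions. So $\psi_\tau$ is a gradient in the closed span of the cone, and is efficient as in Step 3 of S3. ∎
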